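\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{rem}[satz]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\sa}{\mathfrak{a}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sampling characterization via Faber splines: a short proof]
{A short proof of the sampling characterization via higher order Faber splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with the Faber spline basis of order $2m$ introduced by Derevianko and Ullrich. We give a short proof of their characterization of Besov and Triebel-Lizorkin spaces by the coefficients in this basis, including the unconditional convergence of the expansion. One argument covers all orders, both scales of spaces and the full range of parameters. The expansion is deduced from an elementary uniqueness lemma, so that neither wavelet expansions nor convergence results for spline interpolation are needed. The two norm estimates follow from integration by parts and the classical maximal inequalities.
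\end{abstract}

\maketitle

\section{Introduction}

In this paper a short proof is given for the sampling characterization of Besov and Triebel-Lizorkin spaces by higher order Faber splines. The hat functions of Faber \cite{Fa} expand a continuous function with coefficients that are second differences at dyadic points. These coefficients characterize $B^r_{p,\theta}$ for $1/p<r<\min\{1+1/p,2\}$, see Triebel \cite{Tr10} and, for tensor product versions, \cite{DD11,HMOT,By}. Triebel \cite[Problem 3.13]{Tr12} asked for a basis of the same kind for higher smoothness. Derevianko and Ullrich \cite{DU} found one by integrating the dual of the Chui-Wang wavelet \cite{CW} $m$ times. They obtained the expansion
\begin{equation}\label{exp}
f=\sum_{j\ge -1}\sum_{k\in\zz}\lambda_{j,k}(f)\,s_{j,k},
\end{equation}
where the $s_{j,k}$ are exponentially decaying splines of order $2m$ and each $\lambda_{j,k}(f)$ involves a bounded number of values of $f$. Their main theorem states that these coefficients give an equivalent quasi-norm in $B^r_{p,\theta}(\re)$ for $1/p<r<\min\{2m-1+1/p,2m\}$ and in $F^r_{p,\theta}(\re)$ for $\max\{1/p,1/\theta\}<r<2m-1$. Related systems are the interpolating wavelets of Donoho \cite{Do}, the cubic spline wavelets of Wang \cite{Wa} and the quasi-interpolation representations of D\~ung \cite{DD11,DD18}.

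The proof in \cite{DU} is written for $m=2$ and has two parts. In the first part the dual wavelet is computed by residues, and the $L_2$ wavelet expansion of $f''$ is integrated twice. This identifies the partial sums of \eqref{exp} with cardinal spline interpolants, whose convergence is then derived from quasi-interpolation and a bound for Lebesgue constants. The second part contains the norm estimates. The bound for $f$ in terms of its coefficients uses the characterization by local means, two convolution inequalities for single basis functions, and different arguments for $B$- and $F$-spaces. The multivariate sequel \cite{DU2}, which allows general $m$, follows the same scheme.

We replace the first part by a uniqueness argument. If $f$ vanishes on one dyadic grid, then its coefficients on that level are a convolution of its values at the midpoints with a fixed finite sequence. Biorthogonality says that the midpoint values of the basis function invert this convolution. Hence a bounded continuous function with zero coefficients is zero (Lemma \ref{alg}), and \eqref{exp} becomes a consequence of the norm estimates.

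In the second part we estimate a whole level $\sum_k c_{j,k}s_{j,k}$ at once. Its derivative of order $2m$ is a sum of point masses at the knots, which gives an exact formula for its high frequency blocks. The resulting pointwise bound \eqref{high} serves both scales. The only difference is that for $B$-spaces one bounded factor is integrated rather than dropped, and this produces the additional $1/p$ in the range of $r$.

Several ingredients are known. Biorthogonality is noted in \cite[Section 3]{DU}, and the concentration of high frequencies near the knots appears in the proof of \cite[Lemma A.11]{DU}. Majorizing a coefficient sequence by a maximal function goes back to Frazier and Jawerth \cite{FJ}. Proposition \ref{ana} is the usual argument with Peetre's maximal function, as in \cite{HMOT,BU} and \cite[Proposition 4.4]{DU}; we only shorten it by an integration by parts.

The result is stated in Theorem \ref{main}. Apart from elementary properties of B-splines, its proof uses only the Fourier-analytic definition of the spaces and the maximal inequalities of Hardy-Littlewood, Fefferman-Stein and Peetre.

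\textbf{Outline.} Section 2 introduces the Faber splines and contains the uniqueness lemma. The characterization is proved in Section 3. The Appendix recalls the function spaces and the maximal inequalities.

\textbf{Notation.} We write $U\lesssim V$ if $U\le CV$ with $C$ depending only on fixed parameters and fixed auxiliary functions, and $U\asymp V$ if also $V\lesssim U$. Further, $\cf g(\xi)=\int g(x)e^{-ix\xi}dx$ and $\Delta_hg=g(\cdot+h)-g$. The symbol $\delta_y$ is the unit mass at $y$, and $\delta_{k,l}$ is the Kronecker symbol. Derivatives are distributional, step functions are continuous from the right, and $\langle\mu,g\rangle$ is the integral of $g$ against a function or measure $\mu$. For $\eta$ in the Schwartz space $S(\re)$ and $\nu\in\zz$ we put $\eta_\nu:=2^\nu\eta(2^\nu\cdot)$.

\section{Higher order Faber splines}

In this section we recall the system from \cite{DU} and prove the two algebraic facts that we need about it. The number $m\in\N$ is fixed throughout.

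\subsection{Basis functions and coefficient functionals}
Let $N_m$ be the $m$-fold convolution of the characteristic function of $[0,1)$, and let $N:=N_{2m}$. The B-spline $N$ is continuous, is supported in $[0,2m]$ and satisfies (see \cite[Chapter 4]{Ch})
\begin{equation}\label{bspl}
N^{(2m)}=\sum_{n=0}^{2m}(-1)^n\binom{2m}{n}\delta_n,\qquad N(m+k)=\langle N_m,N_m(\cdot-k)\rangle .
\end{equation}
We put
\begin{equation}\label{v}
v(x):=2^{1-2m}\sum_{l=0}^{2m-2}(-1)^lN(l+1)N(2x-l).
\end{equation}
Then $\psi:=v^{(m)}$ is the Chui-Wang wavelet. Its dual $\psi^*$ and the fundamental spline $L$ are defined by
$$
\psi^*=\sum_{n\in\zz}\alpha_n\psi(\cdot-n),\quad L=\sum_{n\in\zz}\beta_nN(\cdot+m-n),\quad
\langle\psi^*,\psi(\cdot-k)\rangle=L(k)=\delta_{k,0}.
$$
It is classical that such sequences $\alpha,\beta$ exist and decay exponentially. Indeed, they are the Fourier coefficients of $1/E_\psi$ and $1/E_{N_m}$, where
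$$
E_g(\xi):=\sum_{k\in\zz}\langle g,g(\cdot-k)\rangle e^{-ik\xi}=\sum_{n\in\zz}|\cf g(\xi+2\pi n)|^2 .
$$
Both trigonometric polynomials are positive, because $\cf N_m\ne0$ on $[-\pi,\pi]$ and $|\cf\psi(\xi)|=2^{-2m}|\xi|^mE_{N_m}(\xi/2+\pi)|\cf N(\xi/2)|\neq0$ on $(0,2\pi]$. So their reciprocals are analytic in a strip.

The Faber splines are $s_{-1,k}:=L(\cdot-k)$ and $s_{j,k}:=s(2^j\cdot-k)$ for $j\ge0$, where
$$
s(x):=(-1)^m\sum_{n\in\zz}\alpha_nv(x-n)=(-1)^m\int_{-\infty}^x\psi^*(t)\frac{(x-t)^{m-1}}{(m-1)!}\,dt .
$$
The coefficient functionals are $\lambda_{-1,k}(f):=f(k)$ and
\begin{equation}\label{lam}
\lambda_{j,k}(f):=\sum_{l=0}^{2m-2}(-1)^lN(l+1)\,\Delta^{2m}_{2^{-j-1}}f\Big(\frac{2k+l}{2^{j+1}}\Big),\qquad j\ge0 .
\end{equation}

\begin{rem}
The factor $(-1)^m$ in $s$ is absent in \cite[Section 6]{DU}. It changes nothing for even $m$, in particular in the cubic case. For odd $m$ it is needed in \eqref{exp}, since otherwise $\lambda_{0,0}(s_{0,0})=-1$.
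\end{rem}

For $j\ge-1$ let $\Gamma_j:=2^{-j-1}\zz$ and $x_{j,k}:=2^{-\max\{j,0\}}k$. The functional $\lambda_{j,k}$ uses only points of $\Gamma_j$ at distance $\lesssim2^{-j}$ from $x_{j,k}$. The derivative $s_{j,k}^{(2m-1)}$ is a step function with jumps only in $\Gamma_j$. The decay of $\alpha$ and $\beta$ gives some $\gamma>0$ with
\begin{equation}\label{decay}
|s_{j,k}(y)|+2^{-(2m-1)j}|s^{(2m-1)}_{j,k}(y)|\lesssim \exp(-\gamma2^j|y-x_{j,k}|).
\end{equation}

\subsection{Biorthogonality and uniqueness}
The function $v$ generates the functionals as well as the basis. Namely, \eqref{bspl}, \eqref{v} and \eqref{lam} show that for $j\ge0$
\begin{equation}\label{ibp}
\lambda_{j,k}(g)=\big\langle v^{(2m)},g(2^{-j}(k+\cdot))\big\rangle=2^{-(2m-1)j}\big\langle g^{(2m)},v(2^j\cdot-k)\big\rangle .
\end{equation}
The second equality is integration by parts. It holds for smooth $g$ and, by mollification, for every continuous $g$ such that $g^{(2m)}$ is a locally finite measure.

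Moreover, \emph{$v$ vanishes on $\zz$}, and hence so does $s$. Indeed, for $k\in\zz$ the sum $\sum_{l\in\zz}(-1)^lN(l+1)N(2k-l)$ changes its sign under $l\mapsto2k-1-l$.

\begin{lem}\label{alg}
\begin{itemize}
\item[(i)] We have $\lambda_{j,k}(s_{j',k'})=\delta_{j,j'}\delta_{k,k'}$ for all $j,j'\ge-1$ and $k,k'\in\zz$.
\item[(ii)] If $h$ is bounded and continuous and $\lambda_{j,k}(h)=0$ for all $j,k$, then $h=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $j<j'$, then $s_{j',k'}$ vanishes on $2^{-j'}\zz\supset\Gamma_j$. If $j>j'$, then the measure $s_{j',k'}^{(2m)}$ is carried by $\Gamma_{j'}\subset2^{-j}\zz$, where $v(2^j\cdot-k)$ vanishes, and we use \eqref{ibp}. The case $j=j'=-1$ is the definition of $L$. If $j=j'\ge0$, then $m$ integrations by parts give
$$
\lambda_{j,k}(s_{j,k'})=\langle v^{(2m)},s(\cdot+k-k')\rangle=\langle\psi,\psi^*(\cdot+k-k')\rangle=\delta_{k,k'} .
$$

(ii) Level $-1$ shows that $h=0$ on $\zz$. Suppose that $h=0$ on $2^{-j}\zz$ for some $j\ge0$, and put $z_n:=h(2^{-j}(n+1/2))$. Let $w_n$ be the mass of $v^{(2m)}$ at the point $1/2-n$. Then \eqref{ibp} reads $(w*z)_k=\lambda_{j,k}(h)=0$. The same formula applies on level $0$ to $s$, which vanishes on $\zz$. With $\tau_n:=s(n+1/2)$ it gives $(w*\tau)_k=\lambda_{0,k}(s)=\delta_{k,0}$. As $w$ and $\tau$ are summable and $z$ is bounded, we get
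$$
z=(\tau*w)*z=\tau*(w*z)=0 .
$$
Thus $h=0$ on $2^{-j-1}\zz$. By induction $h$ vanishes at all dyadic points, and by continuity everywhere.
\end{proof}

\section{Sampling characterization of Besov-Triebel-Lizorkin spaces}

In this section we prove the main theorem. The function spaces and the sequence spaces are defined in Appendix A.

\begin{satz}\label{main}
Let $m\in\N$ and $0<p,\theta\le\infty$, and consider one of the following cases:
\begin{itemize}
\item[(i)] $A^r=B^r_{p,\theta}$, $\sa^r=b^r_{p,\theta}$ and $1/p<r<\min\{2m-1+1/p,2m\}$;
\item[(ii)] $A^r=F^r_{p,\theta}$, $\sa^r=f^r_{p,\theta}$, $p<\infty$ and $\max\{1/p,1/\theta\}<r<2m-1$.
\end{itemize}
Then $f\mapsto\lambda(f):=(\lambda_{j,k}(f))_{j,k}$ maps $A^r$ onto $\sa^r$, and every $f\in A^r$ satisfies \eqref{exp} and
$$
\|f\|_{A^r}\asymp\|\lambda(f)\|_{\sa^r}.
$$
The series \eqref{exp} converges unconditionally in $A^r$ if $\max\{p,\theta\}<\infty$. It converges unconditionally in $A^{r-\varepsilon}$ for all $\varepsilon>0$ if $f$ has compact support or if $p<\infty$.
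\end{satz}

This contains Theorem 4.1 of \cite{DU}, which is the case $m=2$, and its extension to all orders, Theorem 6.5 of \cite{DU}. Both are stated there for compactly supported $f$. The lower bounds on $p$ and $\theta$ listed there follow from the conditions on $r$.

We begin with some preparations. In case (i) let $X:=\ell_\theta(L_p)$ and fix $a$ with $1/p<a<r$. In case (ii) let $X:=L_p(\ell_\theta)$ and fix $a$ with $\max\{1/p,1/\theta\}<a<r$. We use the maximal function
$$
P_jg(x):=\sup_{y\in\re}\frac{|g(y)|}{(1+2^j|x-y|)^a}.
$$
By Lemmas \ref{peetre} and \ref{step}, $\|(P_jg_j)_j\|_X\lesssim\|(g_j)_j\|_X$ both for band-limited functions and for step functions $g_j$ of level $j$. The function $G=P_jg$ dominates $|g|$ and satisfies
\begin{equation}\label{slow}
G(y)\le(1+2^j|x-y|)^a\,G(x),\qquad x,y\in\re .
\end{equation}
In particular $G$ is constant up to the factor $2^a$ on intervals of length $2^{-j}$, so $\sup G\lesssim2^{j/p}\|G\|_p$. Since $r>1/p$, any sequence $G_j=P_jg_j$, $j\ge-1$, therefore satisfies
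\begin{equation}\label{unif}
\sum_j\sup G_j\lesssim\|(2^{jr}G_j)_j\|_X .
\end{equation}
Finally, if $|h|\le G=P_jg$, $\eta\in S(\re)$ and $\nu\le j+1$, then \eqref{slow} gives
\begin{equation}\label{conv}
|\eta_\nu*h(x)|\le G(x)\int_\re|\eta(t)|(1+2^{j-\nu}|t|)^a\,dt\lesssim2^{a(j-\nu)}G(x).
\end{equation}

In the next two propositions the parameters are those of Theorem \ref{main}.

\begin{prop}\label{syn}
For $c\in\sa^r$ the series $Tc:=\sum_{j,k}c_{j,k}s_{j,k}$ converges absolutely at every point to a bounded continuous function, and $\|Tc\|_{A^r}\lesssim\|c\|_{\sa^r}$.
\end{prop}

\begin{proof}
Put $g_j:=\sum_kc_{j,k}s_{j,k}$ and $G_j:=P_j(\sum_kc_{j,k}\chi_{j,k})$. Lemma \ref{step} gives $\|(2^{jr}G_j)_j\|_X\lesssim\|c\|_{\sa^r}$. We have $|c_{j,k}|\le(1+2^j|y-x_{j,k}|)^aG_j(y)$ for all $y$, so \eqref{decay} yields
\begin{equation}\label{layer}
\sum_k|c_{j,k}|\Big(|s_{j,k}(y)|+2^{-(2m-1)j}|s_{j,k}^{(2m-1)}(y)|\Big)\lesssim G_j(y).
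\end{equation}
The coefficients on each level are bounded, so the sums over $k$ converge locally uniformly. By \eqref{unif} the series $\sum_jg_j$ converges uniformly, and the first assertion follows. By \eqref{layer} and \eqref{slow} the jumps $d_j(y)$ of the step function $g_j^{(2m-1)}$ are $\lesssim2^{(2m-1)j}G_j(y)$ in modulus, and
$$
g_j^{(2m)}=\sum_{y\in\Gamma_j}d_j(y)\,\delta_y .
$$

We now estimate the Littlewood-Paley block $K_\nu g_j$ (see Appendix A), where $\nu=j+l\ge0$. If $l\le1$, then \eqref{conv} gives
\begin{equation}\label{low}
|K_\nu g_j|\lesssim2^{-al}G_j .
\end{equation}
If $l\ge2$, then $\nu\ge1$ and $K_\nu g_j=\varphi_\nu*g_j$. Since $\cf\varphi$ vanishes near $0$, we can write $\varphi=\eta^{(2m)}$ with $\eta\in S(\re)$. Moving the derivatives to $g_j$ we obtain
$$
K_\nu g_j(x)=2^{-(2m-1)\nu}\sum_{y\in\Gamma_j}d_j(y)\,\eta(2^\nu(x-y)).
$$
Now we use \eqref{slow}, the bound $|\eta(t)|\lesssim(1+|t|)^{-2a-2}$ and $2^\nu\Gamma_j\subset\zz$. This gives
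\begin{equation}\label{high}
\begin{split}
|K_\nu g_j(x)|&\lesssim2^{-(2m-1)l}G_j(x)\sum_{y\in\Gamma_j}(1+2^\nu|x-y|)^{-a-2}\\
&\lesssim2^{-(2m-1)l}G_j(x)W(x),\qquad W(x):=\big(1+2^\nu\dist(x,\Gamma_j)\big)^{-a}.
\end{split}
\end{equation}

In case (ii), and for $p=\infty$, we use $W\le1$ and put $\sigma:=0$. In case (i) with $p<\infty$ we put $\sigma:=1/p$. On an interval $I$ between consecutive points of $\Gamma_j$, the function $G_j$ is constant up to the factor $2^a$, and $\int_IW^p\lesssim2^{-\nu}\asymp2^{-l}|I|$ because $ap>1$. Hence $\|G_jW\|_p\lesssim2^{-\sigma l}\|G_j\|_p$. In all cases \eqref{low} and \eqref{high} give
$$
\big\|(2^{(j+l)r}K_{j+l}\,g_j)_j\big\|_X\lesssim\|c\|_{\sa^r}\cdot
\begin{cases}
2^{(r-a)l},&l\le1,\\
2^{-(2m-1+\sigma-r)l},&l\ge2 .
\end{cases}
$$
The right-hand side decays geometrically in $|l|$, since $a<r<2m-1+\sigma$. As $K_\nu Tc=\sum_lK_\nu g_{\nu-l}$, it remains to sum over $l$ by \eqref{tri}.
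\end{proof}

\begin{prop}\label{ana}
Every $f\in A^r$ is a bounded continuous function, and $\|\lambda(f)\|_{\sa^r}\lesssim\|f\|_{A^r}$.
\end{prop}

\begin{proof}
Put $f_\nu:=K_\nu f$ and $G_\nu:=P_\nu f_\nu$. Lemma \ref{peetre} gives $\|(2^{\nu r}G_\nu)_\nu\|_X\lesssim\|f\|_{A^r}$. By \eqref{unif} the series $f=\sum_\nu f_\nu$ converges uniformly, which proves the first assertion. Differentiating the kernel in the identity $f_\nu=\omega_{\nu+1}*f_\nu$ and using \eqref{conv}, we get $|f_\nu^{(2m)}|\lesssim2^{2m\nu}G_\nu$.

Let $x\in I_{j,k}$. Then $\lambda_{j,k}$ involves only points at distance $\lesssim2^{-j}$ from $x$. For $\nu\ge j$ we apply \eqref{slow} to each of these point values, and for $\nu<j$ we apply it under the last integral in \eqref{ibp}. The result is
$$
|\lambda_{j,k}(f_\nu)|\lesssim G_\nu(x)\cdot
\begin{cases}
2^{a(\nu-j)},&\nu\ge j,\\
2^{-2m(j-\nu)},&\nu<j .
\end{cases}
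$$
With $\kappa:=\min\{r-a,2m-r\}>0$, summation over $\nu=j+l$ gives
$$
2^{jr}\Big|\sum_k\lambda_{j,k}(f)\chi_{j,k}\Big|\lesssim\sum_{l\in\zz}2^{-\kappa|l|}\,2^{(j+l)r}G_{j+l},
$$
and \eqref{tri} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $\lambda_{j,k}$ is a finite combination of point values, so it can be applied to $Tc$ term by term. Lemma \ref{alg}(i) gives $\lambda(Tc)=c$ for all $c\in\sa^r$. Now let $f\in A^r$ and $c:=\lambda(f)$. By the two propositions, $f-Tc$ is a bounded continuous function, and all its coefficients vanish. Lemma \ref{alg}(ii) gives $f=Tc$. Thus $\lambda:A^r\to\sa^r$ and $T:\sa^r\to A^r$ are bounded and inverse to each other. This proves \eqref{exp} pointwise, the surjectivity and the norm equivalence.

Take any enumeration of the pairs $(j,k)$, and let $c^{(n)}$ be the sequence $c$ with its first $n$ entries replaced by $0$. The $n$-th remainder of \eqref{exp} is $Tc^{(n)}$. Proposition \ref{syn} also applies with any $\rho\in(a,r]$ in place of $r$, so
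$$
\|Tc^{(n)}\|_{A^\rho}\lesssim\|c^{(n)}\|_{\sa^\rho}.
$$
If $\rho=r$ and $\max\{p,\theta\}<\infty$, the right-hand side tends to $0$ by dominated convergence. If $\rho<r$, then \eqref{tri} gives
$$
\|c^{(n)}\|_{\sa^\rho}^u\le\sum_{j\ge-1}2^{j\rho u}\Big\|\sum_kc^{(n)}_{j,k}\chi_{j,k}\Big\|_p^u .
$$
The $j$-th term is at most $2^{-j(r-\rho)u}\|c\|_{\sa^r}^u$. It tends to $0$ as $n\to\infty$ if $p<\infty$. It also does so if $f$ has compact support, because then each level has only finitely many nonzero coefficients. Hence the sum tends to $0$. This settles all small $\varepsilon=r-\rho>0$, and larger $\varepsilon$ follow from $A^\rho\hookrightarrow A^{\rho'}$ for $\rho'<\rho$.
\end{proof}

\appendix
\section{Function spaces and maximal inequalities}

\subsection{Besov and Triebel-Lizorkin spaces}
Let $0<p,\theta\le\infty$. For a sequence $(g_j)_{j\in\zz}$ of measurable functions put
$$
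\|(g_j)_j\|_{\ell_\theta(L_p)}:=\big\|(\|g_j\|_p)_j\big\|_{\ell_\theta},\qquad
\|(g_j)_j\|_{L_p(\ell_\theta)}:=\big\|\,\|(g_j(\cdot))_j\|_{\ell_\theta}\big\|_p .
$$
Terms that have not been defined are taken to be zero. Let $X$ be either of these spaces. Its quasi-norm is monotone, is invariant under shifts of the index and dominates each $\|g_j\|_p$. For pointwise convergent sums of sequences $H_l\in X$ we have
\begin{equation}\label{tri}
\Big\|\sum_lH_l\Big\|_X^u\le\sum_l\|H_l\|_X^u,\qquad u:=\min\{1,p,\theta\}.
\end{equation}

Fix $\omega\in S(\re)$ with $\cf\omega=1$ on $[-1,1]$ and $\cf\omega=0$ outside $[-2,2]$, and put $\varphi:=\omega-\omega_{-1}$. For $f\in S'(\re)$ let $K_0f:=\omega*f$ and $K_\nu f:=\varphi_\nu*f$ for $\nu\ge1$. Then $\cf K_\nu f$ is supported in $[-2^{\nu+1},2^{\nu+1}]$, and $f=\sum_\nu K_\nu f$ in $S'(\re)$. Further, let $\chi_{j,k}$ be the characteristic function of $I_{j,k}$, where $I_{-1,k}:=[k-1/2,k+1/2)$ and $I_{j,k}:=[2^{-j}k,2^{-j}(k+1))$ for $j\ge0$. Note that $x_{j,k}\in I_{j,k}$.

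The space $A^r$ consists of all $f\in S'(\re)$, and the space $\sa^r$ of all sequences $c=(c_{j,k})_{j\ge-1,k\in\zz}$, for which
$$
\|f\|_{A^r}:=\big\|(2^{\nu r}K_\nu f)_{\nu\ge0}\big\|_X,\qquad
\|c\|_{\sa^r}:=\Big\|\Big(2^{jr}\sum_kc_{j,k}\chi_{j,k}\Big)_{j\ge-1}\Big\|_X
$$
are finite. The choice $X=\ell_\theta(L_p)$ gives $B^r_{p,\theta}$ and $b^r_{p,\theta}$. The choice $X=L_p(\ell_\theta)$ with $p<\infty$ gives $F^r_{p,\theta}$ and $f^r_{p,\theta}$. Other resolutions of unity lead to equivalent quasi-norms \cite[2.3.2]{Tr83}.

\subsection{Maximal inequalities}
Let $X$, $a$ and $P_j$ be as in Section 3. The first lemma is Peetre's inequality \cite{Pe}, see \cite[Theorems 1.4.1 and 1.6.2]{Tr83}.

\begin{lem}\label{peetre}
If $g_j\in L_p\cap S'(\re)$ and $\cf g_j$ is supported in $[-2^{j+1},2^{j+1}]$ for $j\ge0$, then $\|(P_jg_j)_j\|_X\lesssim\|(g_j)_j\|_X$.
\end{lem}

Let $Mg(x)$ be the supremum of the averages of $|g|$ over intervals containing $x$. The operator $M$ is bounded on $L_q$ for $1<q\le\infty$. Acting termwise, it is bounded on $L_q(\ell_t)$ for $1<q<\infty$ and $1<t\le\infty$, see \cite{FS}.

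\begin{lem}\label{step}
If $g_j$ is constant on each $I_{j,k}$ for $j\ge-1$, then $\|(P_jg_j)_j\|_X\lesssim\|(g_j)_j\|_X$.
\end{lem}

\begin{proof}
Let $y\in I_{j,k}$, and let $Q$ be the smallest interval containing $x$ and $I_{j,k}$. Then $|Q|\le2|I_{j,k}|(1+2^j|x-y|)$ and $|I_{j,k}|\,|g_j(y)|^{1/a}\le|Q|\,M(|g_j|^{1/a})(x)$. Hence $P_jg_j\le2^a\big(M(|g_j|^{1/a})\big)^a$. It remains to use the boundedness of $M$ on $L_{ap}$ in case (i) and on $L_{ap}(\ell_{a\theta})$ in case (ii).
\end{proof}

\end{document}
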